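\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{$\chi^{(3)}$ non-Gaussian state generation with a nearly
  optimal number of pulses using a trapped ion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Known qubit-assisted constructions of a general Kerr state of
  amplitude $\alpha$ need a number of pulses or drive tones at least
  proportional to $|\alpha|$, or else rely on a truncated Lamb-Dicke
  expansion. We give two deterministic methods which reduce the number
  of pulses exponentially and use only one two-level system. The first
  factorizes the Kerr gate into gates with short coprime periods. It
  is exact on the whole Fock space for rational values of the
  evolution parameter, in units of $\pi$. The second method works for
  every value and, at fixed accuracy, needs
  $O(\log|\alpha|\log\log|\alpha|)$ qubit-conditioned rotations. The
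  same count is reached with the carrier pulses of a trapped ion, to
  all orders in the Lamb-Dicke parameter $\eta$, in a time of order
  $\eta^{-2}\log|\alpha|$ instead of the $\eta^{-4}$ of the one pulse
  method. We prove lower bounds which show that the count is optimal
  up to the doubly logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian operations become universal for a bosonic mode once a
nonlinear gate is added to them~\cite{Lloyd}. A standard choice is the
Kerr gate $e^{i\frac{\tau}{2}\hat n(\hat n-1)}$, where $\hat n$ is the
number operator. It turns a coherent state $|\alpha\rangle$ into the
$\chi^{(3)}$ non-Gaussian state, or Kerr state,
\begin{equation}
|\Psi(\alpha,\tau)\rangle=e^{-\frac{|\alpha|^2}{2}}\sum_{n=0}^{\infty}
\frac{\alpha^n}{\sqrt{n!}}\,e^{i\frac{\tau}{2}n(n-1)}|n\rangle .
\label{eq:kerr}
\end{equation}
This family contains cat states with any number of
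components~\cite{Yurke,Boon}. It has been observed in a microwave
cavity with a built-in nonlinearity~\cite{Kirchmair}. In a harmonic ion
trap the nonlinearity has to be borrowed from the electronic state.

Stobi\'nska, Milburn and W\'odkiewicz proposed two ways of doing
so~\cite{SMW}. Their first method builds the state level by
level~\cite{Law,Gardiner} and takes about $2|\alpha|^2$ pulses or more.
Their second uses the $\eta^4$ term of a single carrier pulse of Rabi
frequency $\Omega$ and lasts $4\tau/(\Omega\eta^4)$. It is exact only
if the higher powers of the Lamb-Dicke parameter $\eta$ are dropped.
The effect of these terms was later studied numerically~\cite{SVL}. A
finite number of them can be canceled with additional
beams~\cite{Matos}.

More recent schemes work with a qubit dispersively coupled to the
mode. Number-selective phase gates use one drive tone for each Fock
level~\cite{Heeres}. The closest result to ours is due to Fong and
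Lau~\cite{Fong}, who showed that any phase with period $k$ in $n$ is
produced exactly by $2k$ dispersive pulses. For a general $\tau$ this
means $2(M+1)$ pulses for $M+1$ levels, and so a number proportional to
$|\alpha|$ for the state (\ref{eq:kerr}). Related composite sequences
linearize a dispersive shift level by level~\cite{Majumdar}, or give
phases polynomial in a quadrature with a pulse count that grows at
least like the accumulated phase~\cite{Yang}. The Kerr gate has also
been written as a Trotter product of quartic phase
gates~\cite{McGarry}. A logarithmic number of couplings is enough if
$n$ can be copied into a register of about $\log_2M$ qubits, as in
fast-forwarding by phase estimation~\cite{Gu}. A single two-level ion
has no such register.

Here we show that the register is unnecessary. With one qubit, and
without measurements, the Kerr gate on $M+1$ levels is obtained with
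error $\epsilon$ from $O(\log M\,\log(\epsilon^{-1}\log M))$ pulses,
for every $\tau$. We know of no earlier single-qubit construction with
a polylogarithmic count.

Some of our ingredients have appeared in other settings. Coprime moduli
have been used to measure the photon number~\cite{Jin}. Pulse lengths
in geometric progression have been used for bitwise number
readout~\cite{Curtis}, grid state preparation~\cite{Hastrup} and
spectral filtering~\cite{Dong}. The individual composite pulses come
from quantum signal processing~\cite{Low,Haah,Motlagh}. The main new
step is a doubling identity, Eq.~(\ref{eq:step}), which lets a single
qubit multiply two numbers coherently.

The paper is arranged in the following way. Section~\ref{sec1} builds
on the gate of Fong and Lau and gives an exact method with small
constants. Section~\ref{sec2} presents the doubling method, which is
our main result. In section~\ref{sec3} we carry it over to the carrier
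transition of an ion without the Lamb-Dicke approximation. In
section~\ref{sec4} we bound the number of pulses and their duration
from below. We end with conclusions and the questions left open.

\section{Coprime periods method}
\label{sec1}

Let $|g\rangle$ and $|e\rangle$ be the electronic states, with
$\sigma_z|g\rangle=|g\rangle$, and put
\begin{equation}
Z(t)=e^{it\sigma_z},\qquad J=i\sigma_x,\qquad Z(t)J=JZ(-t).
\end{equation}
In this section and the next a \emph{pulse} is a conditional rotation
$Z(\theta\hat n)$ with any real $\theta$. It is produced by a
dispersive coupling, which is available in cavities and in ion
traps~\cite{Heeres,Choi}. Between the pulses we apply electronic
rotations that do not affect the motion. Only the pulses are counted,
since $N$ of them need at most $N+1$ rotations. Thus $Z(t)$ costs one
pulse whenever $t$ is an affine function of $n$.

A sequence acts on each Fock level as a matrix $U_n\in SU(2)$. We say
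that it gives the Kerr gate with error $\epsilon$ on a set of levels if
\begin{equation}
\left\|U_n-Z\!\left(\tfrac{\tau}{2}n(n-1)\right)\right\|\le\epsilon
\end{equation}
on this set, in the operator norm. An ion that starts in $|g\rangle$
then returns to $|g\rangle$ within the same error. Errors add when
unitary matrices are multiplied. The letter $C$ and the symbol $O$
stand for absolute constants unless stated otherwise.

We use one known result on composite pulses~\cite{Haah,Motlagh}. Let
$P(t)$ be a complex linear combination of $e^{ikt}$ with
$k=-d,-d+2,\dots,d$, and let $|P(t)|\le1$ for all real $t$. Then there
are rotations $R_0,\dots,R_d\in SU(2)$ with
\begin{equation}
\langle g|R_dZ(t)R_{d-1}\cdots Z(t)R_0|g\rangle=P(t).
\label{eq:qsp}
\end{equation}
One matrix element controls the whole matrix, because for $U\in SU(2)$
\begin{align}
\|U-Z(\varphi)\|^2
&=2-2\,\mathrm{Re}\left(e^{-i\varphi}\langle g|U|g\rangle\right)
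\nonumber\\
&\le2\left|\langle g|U|g\rangle-e^{i\varphi}\right|.
\label{eq:su2}
\end{align}

Suppose first that the phases $\varphi_n$ have period $m$. The Fej\'er
kernel $\Phi(t)=[\sin(mt)/(m\sin t)]^2$ has only even frequencies, of
modulus at most $2(m-1)$. Its translates by $\pi j/m$,
$j=0,\dots,m-1$, are nonnegative and sum to one. Hence
\begin{equation}
P(t)=\sum_{j=0}^{m-1}e^{i\varphi_j}\,\Phi(t-\pi j/m)
\end{equation}
obeys $|P|\le1$ and $P(\pi n/m)=e^{i\varphi_n}$. By (\ref{eq:qsp}) and
(\ref{eq:su2}), $2(m-1)$ pulses $Z(\pi\hat n/m)$ give $Z(\varphi_n)$
exactly. Up to a small change of the kernel, this is the gate of
Ref.~\cite{Fong}.

Now let $\tau=4\pi r/q$, where $r$ is an integer and
$q=q_1q_2\cdots$ is a product of pairwise coprime integers. By the
Chinese remainder theorem there are integers $r_l$ such that
$r/q=\sum_lr_l/q_l$ modulo one. Therefore
\begin{equation}
e^{i\frac{\tau}{2}n(n-1)}
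=e^{-i\frac{\tau}{2}n}\prod_l e^{2\pi i r_ln^2/q_l}.
\end{equation}
The $l$th factor has period $m_l=q_l/2$ if $4$ divides $q_l$, and
$m_l=q_l$ otherwise. The prefactor is one pulse. We conclude that
\emph{the Kerr gate is obtained exactly, on the whole Fock space, with}
\begin{equation}
N=1+2\sum_l(m_l-1)
\label{eq:crt}
\end{equation}
\emph{pulses.} The period of the gate is a product, while its cost is a
sum. If $q$ is the product of all primes up to $z$, Chebyshev's
estimates show that $\ln q$ is of order $z$ and that the primes sum to
$O(z^2/\ln z)$. In this case $N=O(\ln^2q/\ln\ln q)$.

For any other $\tau$ we take the nearest $\tau'=4\pi r/q$, so that
$|\tau-\tau'|\le2\pi/q$. After the linear pulse is adjusted, the
remaining phase error is
$\phi_n=\frac12(\tau-\tau')(n-|\alpha|^2)^2$ up to a constant. Let
$p_n=|\langle n|\alpha\rangle|^2$. The fidelity with the state
(\ref{eq:kerr}) is
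$\mathcal F=\sum_{n,m}p_np_m\cos(\phi_n-\phi_m)\ge1-\mathrm{Var}\,\phi$.
The fourth central moment of the Poisson distribution is
$3|\alpha|^4+|\alpha|^2$, and so
\begin{equation}
1-\mathcal F\le\frac{\pi^2\,(2|\alpha|^4+|\alpha|^2)}{q^2}.
\label{eq:fid}
\end{equation}
No Fock cut-off enters this bound. At fixed fidelity,
$O(\ln^2|\alpha|/\ln\ln|\alpha|)$ pulses suffice for every $\tau$.

\subsection*{Example: a sequence of 95 pulses}

Take $q=16\cdot9\cdot5\cdot7\cdot11\cdot13=720720$. The periods are
$8,9,5,7,11,13$, and (\ref{eq:crt}) gives $N=95$. All the Kerr gates
with $\tau=2\pi r/360360$ are then exact. For $r=1$ a single periodic
gate would take about $7\times10^5$ pulses. Table~\ref{tab} lists the
values of (\ref{eq:crt}) and (\ref{eq:fid}) for several amplitudes.

\begin{table}[b]
\begin{center}
\begin{tabular}{r|r|c|c|r|r}
$|\alpha|$ & $q$ & $1-\mathcal F\le$ & $N$ & $12|\alpha|$ &
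$2|\alpha|^2$\\ \hline
5   & 1680   & $4.5\times10^{-3}$ & 39 & 60   & 50\\
10  & 9240   & $2.4\times10^{-3}$ & 51 & 120  & 200\\
25  & 55440  & $2.6\times10^{-3}$ & 71 & 300  & 1250\\
100 & 720720 & $3.9\times10^{-3}$ & 95 & 1200 & 20000
\end{tabular}
\end{center}
\caption{The number $N$ of conditional rotations and the guaranteed
  infidelity, valid for every $\tau$. A gate of Ref.~\cite{Fong}
  covering three standard deviations on each side of the mean takes
  about $12|\alpha|$ pulses. The sideband method of Ref.~\cite{SMW}
  takes about $2|\alpha|^2$ or more.}
\label{tab}
\end{table}

\section{Doubling method}
\label{sec2}

We now remove almost one full power of the logarithm. The result of
this section is the following. \emph{Let $\tau$ be real,
$0<\epsilon<1$, and let $n_0\ge0$ and $M\ge1$ be integers. Put
$K=\lceil\log_2M\rceil+2$. The Kerr gate is obtained with error
$\epsilon$ on the levels $n_0\le n\le n_0+M$ using}
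\begin{equation}
N\le K\left(96\ln\frac{156K}{\epsilon}+14\right)
\label{eq:main}
\end{equation}
\emph{pulses.}

Write $u=n-n_0$. Up to a constant, the Kerr phase is the product of $u$
and $\frac{\tau}{2}(n+n_0-1)$. Each factor is affine in $n$, so any
multiple of it is available in one pulse. We multiply two such numbers
$x$ and $y$ by repeatedly doubling $x$ and halving $y$. At each stage
the qubit carries the parity of $\lfloor x\rfloor$ and a phase equal to
$y$ times the even integer nearest to $x$. The difficulty is that a
short sequence cannot resolve $\lfloor x\rfloor$ when $x$ is close to
an integer. The construction is arranged so that whatever happens there
is undone in the next stage.

\subsection*{A staircase sequence}

Let $\mathcal T_d$ be the Chebyshev polynomial and $0<\omega\le1$. The
function
\begin{equation}
G(t)=\mathcal T_d\!\left(\frac{\cos(t/2)}{\cos(\omega/2)}\right)^{2}
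\label{eq:kernel}
\end{equation}
is a nonnegative trigonometric polynomial of degree $d$. It is at most
$1$ for $\omega\le|t|\le\pi$. For $|t|\le\omega/2$ the logarithm of the
argument of $\mathcal T_d$ is at least
\begin{equation}
\int_{\omega/4}^{\omega/2}\tan v\,dv\ge\frac{3\omega^2}{32}
\ge\ln\cosh\frac{\sqrt3\,\omega}{4},
\end{equation}
so there $G\ge\frac14e^{\sqrt3\,\omega d/2}$. Once $G$ is normalized to
unit integral over a period, its weight outside $[-\omega,\omega]$ is
therefore at most
\begin{equation}
\frac{8\pi}{\omega}\,e^{-\sqrt3\,\omega d/2}.
\label{eq:tail}
\end{equation}

Take $d$ odd and $\omega=\pi/20$. Then (\ref{eq:tail}) is below
$160\,e^{-d/8}$. Let $P$ be the convolution of the normalized kernel
with the step function $i^{\lfloor2t/\pi\rfloor}$. The step function
changes sign under $t\to t+\pi$, so $P$ has only odd frequencies. Also
$|P|\le1$, and $P$ is within $320\,e^{-d/8}$ of the step function at
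distance at least $\omega$ from the jumps.

We apply (\ref{eq:qsp}) with $t=\pi x/2$, use (\ref{eq:su2}), and
conjugate by a rotation that takes $\sigma_z$ to $\sigma_x$. This gives
a sequence $A(x)$ of $d$ pulses such that, with
$\delta=26\,e^{-d/16}$,
\begin{equation}
\|A(x)-J^{\lfloor x\rfloor}\|\le\delta
\quad\text{if}\quad\mathrm{dist}(x,\mathbb Z)\ge\tfrac1{10}.
\label{eq:A}
\end{equation}
Closer to the integers we use only that $A(x)$ is unitary. Next we
define
\begin{equation}
B(x)=A\!\left(\tfrac{x+1}{2}\right),\qquad
S(x)=B(x)\,A\!\left(\tfrac x2\right).
\end{equation}
Since
$\lfloor\frac{x+1}2\rfloor+\lfloor\frac x2\rfloor=\lfloor x\rfloor$,
\begin{equation}
\|S(x)-J^{\lfloor x\rfloor}\|\le2\delta
\quad\text{if}\quad\mathrm{dist}(x,\mathbb Z)\ge\tfrac15 .
\label{eq:S}
\end{equation}
The inverse of a sequence is obtained by running it backwards with
inverted elements, and costs the same number of pulses.

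\subsection*{The doubling step}

For an integer $j$ let $[j]\in\{0,1\}$ be its parity, and put
\begin{equation}
V_j(x,y)=Z(-[j]y)\,S(x)\,Z(jy).
\end{equation}
This matrix describes the state of the computation. It is never applied
directly. What we apply is the sequence
\begin{multline}
W(x,x',y)=S(x')\,S(x)^{-1}\\
\times B(x')^{-1}Z(-y/2)\,B(x')\,Z(y/2).
\end{multline}
It has $6d+2$ pulses when $x$, $x'$ and $y$ are affine in $n$. Assume
that $|x'-2x|\le\frac1{10}$, and let $j$ and $j'$ be any integers with
$|x-j|\le\frac12$ and $|x'-j'|\le\frac12$. We claim that for every real
$y$
\begin{equation}
\left\|W(x,x',y)\,V_j(x,y)-V_{j'}(x',y/2)\right\|\le6\delta .
\label{eq:step}
\end{equation}
There are two cases. In both we write $B$ for $B(x')$.

First let $j'=2m$. Then $|x-m|\le\frac3{10}$, which forces $j=m$. The
number $(x'+1)/2$ lies in $[m+\frac14,m+\frac34]$, so $B$ is within
$\delta$ of $J^m$. Moreover
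\begin{equation}
J^{-m}Z(-y/2)\,J^mZ(y/2)=Z([m]y).
\end{equation}
Hence $WV_m$ is within $2\delta$ of
\begin{multline}
S(x')S(x)^{-1}Z([m]y)\,Z(-[m]y)\,S(x)Z(my)\\
=S(x')Z(my)=V_{2m}(x',y/2).
\end{multline}
The matrix $S(x)$, about which we may know nothing here, has canceled
exactly.

Now let $j'=2m+1$. Then $x'/2\in[m+\frac14,m+\frac34]$ and
$x\in[m+\frac15,m+\frac45]$, so $j$ is $m$ or $m+1$. By (\ref{eq:A})
and (\ref{eq:S}), $A(x'/2)$ is within $\delta$ of $J^m$ and $S(x)$ is
within $2\delta$ of $J^m$. It follows that
\begin{equation}
S(x')S(x)^{-1}B^{-1}=B\,A(x'/2)S(x)^{-1}B^{-1}
\end{equation}
is within $3\delta$ of the identity. For both values of $j$ we have
$j-(-1)^m[j]=m+[m]$. Thus $V_j(x,y)$ is within $2\delta$ of
$J^mZ((m+[m])y)$. Because $(-1)^m/2+[m]=1/2$, the product $WV_j$ is
within $5\delta$ of
\begin{multline}
Z(-y/2)\,B\,Z(y/2)\,J^mZ((m+[m])y)\\
=Z(-y/2)\,B\,J^mZ\!\left((m+\tfrac12)y\right).
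\end{multline}
Replacing $J^m$ by $A(x'/2)$ costs another $\delta$ and turns the right
side into $V_{2m+1}(x',y/2)$. This proves (\ref{eq:step}).

\subsection*{The complete sequence}

For $k=0,\dots,K$ we set
\begin{equation}
x_k=2^{k+1-K}u,\qquad y_k=2^{K-k-2}\,\tau(n+n_0-1).
\label{eq:xy}
\end{equation}
With $W_k=W(x_k,x_{k+1},y_k)$ we apply
\begin{equation}
U=S(x_K)^{-1}\,W_{K-1}\cdots W_1W_0\,S(x_0).
\label{eq:U}
\end{equation}
Fix a level with $0\le u\le M$, and let $j_k$ be an integer nearest to
$x_k$. Since $|x_0|\le\frac12$ we may take $j_0=0$, and
$V_0(x_0,y_0)=S(x_0)$. At the other end $j_K=x_K=2u$ is even, so
$V_{j_K}(x_K,y_K)=S(x_K)Z(2uy_K)$. Using (\ref{eq:step}) $K$ times we
find
\begin{equation}
\left\|U-Z\!\left(\tfrac{\tau}{2}\,u(n+n_0-1)\right)\right\|
\le6K\delta .
\label{eq:total}
\end{equation}
As $u(n+n_0-1)=n(n-1)-n_0(n_0-1)$, one fixed electronic rotation
completes the Kerr gate.

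The factor $S(x_K)^{-1}$ cancels the leftmost factor of $W_{K-1}$,
which leaves $K(6d+2)$ pulses. We choose $d$ to be the least odd
integer not below $16\ln(156K/\epsilon)$. Then $6K\delta\le\epsilon$,
and (\ref{eq:main}) follows.

The angles $\theta$ of the pulses containing $x_k$ grow geometrically
with $k$ and are at most $\pi/2$. The angles of the $2K$ pulses
containing $y_k$ can be reduced to $[-\pi,\pi]$, because $n$ is an
integer. The total angle is therefore
\begin{equation}
\sum|\theta|=O(d+K).
\label{eq:angle}
\end{equation}
The derivation places no restriction on $y$. For example,
$y_K=\tau\hat n_2/2$ and $n_0=0$ give the cross-Kerr gate
$e^{i\tau\hat n\hat n_2}$ at the same cost, with no cut-off on the
second mode.

To prepare the state (\ref{eq:kerr}) we put
\begin{equation}
\lambda=\ln(32/\epsilon^2),\qquad
\Delta=|\alpha|\sqrt{2\lambda}+\lambda,
\label{eq:window}
\end{equation}
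and use the levels with $|n-|\alpha|^2|\le\Delta$. For this window
$0.4\lambda\le M\le2\Delta$. By Bernstein's inequality for the Poisson
distribution, the other levels have probability at most
$2e^{-\lambda}=\epsilon^2/16$. They change the output vector by at most
$\epsilon/2$. A gate with error $\epsilon/2$ on the window thus takes
$|\alpha\rangle|g\rangle$ to within $\epsilon$ of
$|\Psi(\alpha,\tau)\rangle|g\rangle$. At fixed $\epsilon$ it has
$O(\ln|\alpha|\ln\ln|\alpha|)$ pulses.

\section{Carrier pulse method}
\label{sec3}

We now use the same resources as the one pulse method of
Ref.~\cite{SMW}: a carrier beam along the trap axis, and electronic
rotations driven by a beam perpendicular to it. In the rotating wave
approximation the first beam gives~\cite{Leibfried}
\begin{equation}
H=\frac{\hbar\Omega}{2}f(\hat n)\,\sigma_x,\qquad
f(n)=e^{-\eta^2/2}L_n(\eta^2),
\label{eq:H}
\end{equation}
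where $L_n$ is the Laguerre polynomial. Up to electronic rotations, a
carrier pulse of duration $t_p$ is $Z(\pm\Omega t_pf(n)/2)$.

The one pulse method keeps the term of $L_n$ proportional to $n(n-1)$.
The next term adds the phase $\tau\eta^2n(n-1)(n-2)/18$. Its part cubic
in $n-|\alpha|^2$ is of order $\tau\eta^2|\alpha|^3$, which need not be
small when $\eta|\alpha|<\frac12$. Below we keep all the terms.

Let $\lambda$ and $M$ be given by the window (\ref{eq:window}), and put
$K=\lceil\log_2M\rceil+5$ and $b=\ln(K/\epsilon)$. \emph{If}
\begin{equation}
\eta\left(|\alpha|+\sqrt\lambda\right)\le1/\sqrt3,
\label{eq:range}
\end{equation}
\emph{then for every $\tau$ the Kerr state is prepared from
$|\alpha\rangle|g\rangle$ with error $\epsilon$ by $N$ carrier pulses
of total duration $T$, where}
\begin{equation}
N=O\big(b\,(K+b\ln\lambda)\big),\quad
T=O\!\left(\frac{K+b\ln\lambda}{\Omega\eta^2}\right).
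\label{eq:ion}
\end{equation}
At fixed $\epsilon$ this reads $N=O(\ln|\alpha|\ln\ln|\alpha|)$ and
$T=O(\ln|\alpha|/\Omega\eta^2)$. For $\eta=0.02$ and $\epsilon=10^{-2}$,
condition (\ref{eq:range}) covers all $|\alpha|\le25=1/(2\eta)$.

To derive (\ref{eq:ion}), note first that (\ref{eq:range}) implies
\begin{equation}
\eta^2\le\tfrac12,\quad\eta^2(n_0+M)\le\tfrac13,\quad
\eta^2M^2\le\tfrac83\lambda .
\label{eq:small}
\end{equation}
We have $L_n(\eta^2)=\Lambda(\eta^2n)$ with the entire function
\begin{equation}
\Lambda(\xi)=\sum_{j=0}^\infty\frac{(-1)^j}{(j!)^2}
\prod_{l=0}^{j-1}(\xi-l\eta^2).
\end{equation}
In the complex disc $|\xi|\le\frac12$ the $l$th factor has modulus at
most $(l+1)/2$. Differentiating term by term,
\begin{equation}
|\Lambda'(\xi)+1|\le\sum_{j=2}^\infty\frac{2^{1-j}}{(j-1)!}
=\sqrt e-1<\tfrac23 .
\end{equation}
So $\Lambda$ multiplies distances in this disc by factors between
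$\frac13$ and $\frac53$. Apply Rouch\'e's theorem to the discs of
radius $\frac16$ centered on $[0,\frac13]$. It shows that
$\Lambda^{-1}$ is analytic, and bounded by $\frac12$, within distance
$\frac1{18}$ of the segment $\Lambda([0,\frac13])$. By Cauchy's
estimate its second derivative is at most $C$ within distance
$\frac1{36}$.

A carrier pulse gives direct access to the variable
\begin{equation}
s=\frac{L_{n_0}(\eta^2)-L_n(\eta^2)}{\eta^2}.
\end{equation}
The pulse $Z(\theta s)$ lasts $2|\theta|e^{\eta^2/2}/(\Omega\eta^2)$.
On the window $0\le s\le\ell$, where $\ell$ is the value at $n_0+M$ and
$M/3\le\ell\le5M/3$. As a function of $s$, $u$ is analytic with
$|u''|\le C\eta^2$ within distance $1/(36\eta^2)\ge\ell/20$ of
$[0,\ell]$. Taylor's formula and (\ref{eq:small}) give
\begin{equation}
u=cs+\rho(s),\qquad\tfrac35\le c\le3,\qquad|\rho(s)|\le C\lambda,
\label{eq:rho}
\end{equation}
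within distance $\ell/20$ of $[0,\ell]$. The function $\rho$ is real
for real $s$.

We next synthesize $Z(\theta u)=Z(\theta cs)Z(\theta\rho)$ for
$|\theta|\le\pi$. The first factor is one pulse. For the second we use
a windowed polynomial approximation, in the manner of
Ref.~\cite{Gilyen}. Put $t=2s/\ell-1$. The function
$h(t)=e^{i\theta\rho}$ is analytic and bounded by $e^{C\lambda}$ within
distance $\frac1{10}$ of $[-1,1]$. It has modulus one for real $t$.

A function analytic and bounded by $\Gamma$ in a fixed neighborhood of
an interval is approximated there, by polynomials of degree $m$, with
an error of $\Gamma$ times a factor exponentially small in
$m$~\cite{Trefethen}. We apply this to $h(\arcsin v)$. For
$0<\gamma<1$ it gives a polynomial $Q$ of degree
$m=O(\lambda+\ln\gamma^{-1})$ with
\begin{equation}
|Q(\sin t)-h(t)|\le\gamma\quad\text{for}\quad|t|\le1.05 .
\end{equation}
Chebyshev's bound on the growth of polynomials gives
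$|Q(\sin t)|\le2e^{Cm}$ for all real $t$.

Let $\chi$ be the convolution of the indicator of $|t|\le1.025$ with
the normalized kernel (\ref{eq:kernel}) for $\omega=0.025$. Then
$0\le\chi\le1$. By (\ref{eq:tail}), a degree $O(m+\ln\gamma^{-1})$
ensures that $1-\chi$ on $|t|\le1$, and $\chi$ on $1.05\le|t|\le\pi$,
are both below $\gamma e^{-Cm}/2$. Consequently
\begin{equation}
P(t)=\frac{\chi(t)\,Q(\sin t)}{1+\gamma}
\end{equation}
obeys $|P|\le1$ everywhere and $|P-h|\le3\gamma$ on $[-1,1]$. By
(\ref{eq:qsp}) and (\ref{eq:su2}), $O(\lambda+\ln\gamma^{-1})$ carrier
pulses $Z(t/2)$ reproduce $Z(\theta\rho)$ with error $\sqrt{6\gamma}$.
Each of them lasts $O(1/M\Omega\eta^2)$.

Most pulses of (\ref{eq:U}) do not need this correction, because
(\ref{eq:step}) tolerates inexact doubling. Choose a positive integer
$K_0=O(\ln\lambda)$ with $2^{K_0}\ge20\max|\rho|$. For $k<K-K_0$ we
replace $u$ by $cs$ in the definition of $x_k$. Then
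$|x_0|\le\frac5{16}$ and $x_K=2u$. The relation $x_{k+1}=2x_k$ fails
for at most one $k$, and there by at most
$2^{1-K_0}|\rho|\le\frac1{10}$. Hence (\ref{eq:total}) still holds. We
take $d=O(b)$ so that its right side is at most $\epsilon/4$.

The pulses that contain $cs$ are plain carrier pulses, and there are
$O(Kb)$ of them. The others are the $2K$ pulses containing $y_k$ and
the $O(K_0d)$ pulses of the last stages. We synthesize each of these
$O(K+b\ln\lambda)$ pulses from $O(b)$ carrier pulses, which keeps their
combined error below $\epsilon/4$. The levels outside the window add
$\epsilon/2$. This gives the stated error and the value of $N$.

By (\ref{eq:angle}), the plain pulses and the factors $Z(\theta cs)$
last $O((b+K)/\Omega\eta^2)$ in total. The short pulses last
$O(N/M\Omega\eta^2)$. Since $M\ge0.4\lambda$ we have $b=O(M)$, and the
bound on $T$ follows. The electronic rotations do not change its order
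if they are driven with a comparable Rabi frequency, because
$1/\Omega\le1/(3M\Omega\eta^2)$.

\subsection*{Technical limitations}

The constants in (\ref{eq:main}) are large and have not been optimized.
For $\epsilon=0.1$ this bound falls below $2(M+1)$ only when $M$ is of
order $10^4$. At smaller amplitudes the method of section~\ref{sec1} is
the better choice. Table~\ref{tab} counts ideal conditional rotations.
On the carrier transition each of them has to be synthesized as above.

The gain over Ref.~\cite{Fong} is in the number of pulses and not in
the interaction time. The total angle in that scheme is a constant,
while (\ref{eq:angle}) grows logarithmically. The gain in time, from
$\eta^{-4}$ to $\eta^{-2}\ln|\alpha|$, is relative to the one pulse
method.

All our statements concern unitary dynamics, and (\ref{eq:H}) assumes
that $\Omega$ is small compared with the trap frequency. Heating,
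dephasing and calibration errors are not included. Neither is the
transfer of the motional state to light~\cite{Parkins}, which is the
same as in Ref.~\cite{SMW}.

\section{Minimal number of pulses}
\label{sec4}

Consider any sequence of $N$ conditional rotations and carrier pulses,
separated by arbitrary electronic rotations and applied to
$|\alpha\rangle|g\rangle$. Let $T$ be the total duration of its carrier
pulses. Let $r$ and $q\ge1$ be coprime integers with
$|\tau/4\pi-r/q|\le q^{-2}$. We show that \emph{the fidelity of the
final motional state with the Kerr state obeys}
\begin{equation}
\mathcal F\le C\,2^N\ln(2q)
\left(\frac1q+\frac{q}{|\alpha|^2}+q\,\Omega T\eta^4\right).
\label{eq:lower}
\end{equation}
The argument counts branches, as do bounds on the coherent state
rank~\cite{Cottier}.

Insert the eigenbasis of $\sigma_z$ at every pulse. The output becomes
a sum of $2^N$ terms. Each is the product of a coefficient, a unit
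electronic vector and a motional state
$e^{i\phi(\hat n)}|\alpha\rangle$. By unitarity the squared moduli of
the coefficients sum to one. The Cauchy-Schwarz inequality gives
\begin{equation}
\mathcal F\le2^N\max_\phi\Big|\sum_np_n\,
e^{i\phi(n)-i\frac\tau2n(n-1)}\Big|^2 .
\label{eq:branches}
\end{equation}
Each $\phi$ is a linear function plus a multiple of $f$, with a
coefficient of modulus at most $\Omega T/2$.

The $k$th forward difference of $L_n(x)$ in $n$ equals
$(-x)^kL_n^{(k)}(x)\,n!/(n+k)!$. For $x\ge0$ one has
$|L_n^{(k)}(x)|\le\binom{n+k}{k}e^{x/2}$~\cite{DLMF}. So the first
differences of $f$ are at most $\eta^2$ in modulus, and the second
differences at most $\eta^4/2$. The second differences of $\phi$ are
then bounded by $\kappa=\Omega T\eta^4/4$.

Weyl's inequality~\cite{Montgomery} states that, for every real $\beta$
and every interval $I$ of $|I|$ integers,
\begin{equation}
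\Big|\sum_{n\in I}e^{i\beta n-i\frac\tau2n^2}\Big|
\le C\sqrt{\ln2q}\left(\frac{|I|}{\sqrt q}+\sqrt q\right).
\end{equation}
Split $I$ into at most $1+2\sqrt\kappa\,|I|$ blocks of length at most
$\max(1,\lfloor\kappa^{-1/2}\rfloor)$, with a single block if
$\kappa=0$. On a block, $\phi$ differs from a linear function by a term
of total variation at most $\frac12$. Summation by parts on each block
gives
\begin{multline}
\Big|\sum_{n\in I}e^{i\phi(n)-i\frac\tau2n(n-1)}\Big|\\
\le C\sqrt{\ln2q}
\left(\frac{|I|}{\sqrt q}+\sqrt q+|I|\sqrt{q\kappa}\right).
\label{eq:block}
\end{multline}
The Poisson weights are unimodal and at most $1/|\alpha|$. Hence the
sets $I_v=\{n:p_n>v\}$ are intervals, they are empty for
$v\ge1/|\alpha|$, and $\int_0^\infty|I_v|\,dv=1$. Integrating
(\ref{eq:block}) over $v$ and inserting the result in
(\ref{eq:branches}) proves (\ref{eq:lower}).

If there are no carrier pulses, the bound also allows conditional
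displacements among the $N$ pulses, and any number of unconditional
ones. Every branch is then a coherent state $|\alpha'\rangle$. Its
overlap with the Kerr state is $e^{-(|\alpha|-|\alpha'|)^2/2}$ times a
sum of the same form, with linear $\phi$ and Poisson mean
$|\alpha\alpha'|$. For $|\alpha'|\ge|\alpha|/2$ the estimate above
applies. Otherwise the squared overlap is at most
$e^{-|\alpha|^2/4}\le4/|\alpha|^2$.

Two consequences follow. For almost every $\tau$, the continued
fraction denominators of $\tau/4\pi$ satisfy $q_{j+1}\le q_j\ln^2q_j$
for large $j$~\cite{Khinchin}. For large $|\alpha|$ we can then choose
$q$ between $|\alpha|/\ln^2|\alpha|$ and $|\alpha|$. A fidelity
$\mathcal F\ge\frac12$ requires
\begin{equation}
N\ge\log_2|\alpha|-O(\ln\ln|\alpha|).
\end{equation}
This holds for $T=0$, and also for $T=O(\ln|\alpha|/\Omega\eta^2)$ in
the range (\ref{eq:range}). The counts of sections~\ref{sec2} and
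\ref{sec3} are thus optimal up to a factor $O(\ln\ln|\alpha|)$.

Second, let $N$ be bounded and $\tau/\pi$ irrational. Fix $q$ so large
that the first term of (\ref{eq:lower}) is below $\frac18$. For large
$|\alpha|$ so is the second. Then $\mathcal F\ge\frac12$ forces
$\Omega T\eta^4$ to exceed a positive constant, which depends on $N$
and $\tau$. No bounded number of carrier pulses can avoid the
$\eta^{-4}$ duration of the one pulse method.

Finally we bound the duration for any number of pulses, when all of
them are carrier pulses. In this case
$\|U_{n+1}-U_n\|\le\Omega T\eta^2/2$. Consider the operator
$E=\sum_n|n\rangle\langle n+1|$, of norm one. Since
$\sum_n\sqrt{p_np_{n+1}}\ge1-1/|\alpha|$, the output has
\begin{equation}
|\langle E\rangle|\ge1-\frac1{|\alpha|}-\frac{\Omega T\eta^2}{2}.
\end{equation}
The weights $\sqrt{p_np_{n+1}}$ are also unimodal, so for
$\tau\notin2\pi\mathbb Z$ the Kerr state has
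\begin{equation}
|\langle E\rangle|=\Big|\sum_n\sqrt{p_np_{n+1}}\,e^{i\tau n}\Big|
\le\frac1{|\alpha|\,|\sin(\tau/2)|}.
\end{equation}
Two unit vectors at distance $\epsilon$ have expectation values of $E$
within $2\epsilon$. Therefore $\Omega T\eta^2\ge2-4\epsilon-o(1)$ as
$|\alpha|\to\infty$. For fixed $\epsilon<\frac12$, the duration in
(\ref{eq:ion}) is optimal up to a factor $O(\ln|\alpha|)$.

\section{Conclusions}

We have given two deterministic ways of generating $\chi^{(3)}$
non-Gaussian states with one two-level system. Both need exponentially
fewer pulses than the constructions which treat the Fock levels one by
one. The coprime periods method is exact when $\tau/\pi$ is rational.
With 95 conditional rotations it reaches any Kerr state with
$|\alpha|\le100$ at a fidelity above $0.996$.

The doubling method needs $O(\ln|\alpha|\ln\ln|\alpha|)$ pulses for
every $\tau$, while about $\log_2|\alpha|$ are necessary for almost
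every $\tau$. It keeps this count on the carrier transition of an ion,
with the full Laguerre coupling and with $\eta|\alpha|$ up to a
constant.

We have not removed the factor $\ln\ln|\alpha|$ between the two bounds,
nor the logarithmic overhead in duration. The lower bounds do not cover
sideband pulses or squeezing. Whether these can shorten the sequences
further remains open.

\end{document}
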